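\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\ove}{\overline}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Lipschitz regularity of generic manifolds by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the theorem of Sadullaev and Zeriahi that a compact generic $C^2$ submanifold of $\C^n$ without boundary has a Lipschitz continuous pluricomplex Green function. Attached analytic discs are replaced by one barrier, a quadratic polynomial in the distance to the manifold. A variant of the barrier gives the local form of the theorem, under the weaker assumption of $C^{1,\alpha}$ smoothness.

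\section{Introduction and statement of the main result}

A real subspace $\Pi$ of $\C^n$ is {\it generic} when $\Pi+i\Pi=\C^n$. A real submanifold $M\subset\C^n$ is generic when all its tangent spaces $T_pM$ are. Its dimension is then at least $n$, and those of dimension exactly $n$ are the maximal totally real submanifolds. Real hypersurfaces and products of $n$ smooth plane curves are examples.

Although such a manifold may have large codimension, it is a large set for pluripotential theory. It is a uniqueness set for holomorphic functions [Pi74], it is not pluripolar [Sa76], and it is pluriregular ([EW10], [SZ13]). The last two properties concern the {\it pluricomplex Green function}, defined for $E\subset\C^n$ by
$$
V_E(z):=\sup\{u(z):\ u\in\LL,\ u\le 0 \text{ on } E\}.
$$
Here $\LL$ is the Lelong class, which consists of the plurisubharmonic functions $u$ on $\C^n$ such that $u(z)-\log^+|z|$ is bounded above.

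The purpose of this note is a new proof of the following result of Sadullaev and Zeriahi [SZ16].

\vskip 0.2cm
\noindent{\bf Main theorem.} {\it If $M$ is a compact generic submanifold of $\C^n$, of class $C^2$ and without boundary, then $V_M$ is Lipschitz continuous on $\C^n$.}
\vskip 0.2cm

By Cauchy's estimates, a Lipschitz constant $A$ for $V_M$ gives the Markov inequality $\|\nabla P\|_M\le eA(\deg P)\|P\|_M$ for all polynomials $P$.

The proof in [SZ16] fills a neighborhood of $M$ with analytic discs attached to $M$ along an arc. It needs Bishop's equation and Coupet's regularity theorem [C92] for its solutions, a transversality estimate, a Jacobian computation showing that the discs cover a neighborhood, and the previously known pluriregularity of $M$. Vu [Vu18] and Marinescu and Vu [MV22] treat weights and corners for manifolds of class $C^5$, again by means of attached discs. Discs also give the related boundary estimates in wedges with $C^{1,\alpha}$ edge in [Su20].

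Our proof uses none of these tools or results, and it does not assume that $V_M$ is finite. Let $d$ be the distance to $M$. Genericity and the triangle inequality provide, through every point $z\notin M$, a complex line along which
$$
d(z+\zeta w)\le d(z)+\operatorname{Re}\zeta+K|\zeta|^2 ,
$$
with $K$ independent of $z$. It follows that, for $r=1/(4K)$ and $u\in\LL$, the function $u+3(1-d/r)^2$ can attain its maximum over the tube $\{d\le r\}$ only on $M$. The theorem is an immediate consequence. Apart from Taylor's formula, only basic properties of subharmonic functions of one variable are used.

The general ideas involved are classical. The barrier is modelled on the one in Hopf's boundary lemma. Testing plurisubharmonic functions against a function that is superharmonic in just one complex direction is the principle behind $q$-plurisubharmonic functions [HM78] and viscosity supersolutions of the complex Monge--Amp\`ere equation [EGZ11]. The distance to a totally real manifold has long been used with the opposite convexity, to construct plurisubharmonic functions (see [HW72]). The two lemmas of Section 2 are known, and are reproved for completeness. What we have not found in the literature is Lemma 3.1 and its use to bound $V_M$ from above.

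The proof of the main theorem occupies Sections 2--4. Section 5, which is not needed for it, recovers the local statement [SZ16, Theorem 5.1] and extends both results to class $C^{1,\alpha}$.

\section{Definitions and preliminaries}

Submanifolds are non-empty, embedded and without boundary. The closed Euclidean ball of center $p$ and radius $\rho$ is denoted by $\ove B(p,\rho)$, and throughout
$$
d(z):=\dist(z,M).
$$

The first lemma is half of Siciak's formula for the Green function of a ball [Si81]. It is also used to compare two neighborhoods of a compact set in [BP26, Section 2].

\begin{lem}\label{ball}
If $u\in\LL$ and $u\le c$ on $\ove B(p,\rho)$, then $u(z)\le c+\log(|z-p|/\rho)$ whenever $|z-p|\ge\rho$.
\end{lem}

\begin{proof}
For a unit vector $e$, the function $\lambda\mapsto u(p+\rho e/\lambda)+\log|\lambda|$ is subharmonic (or $\equiv-\infty$) on $\C\setminus\{0\}$. It is bounded above near $0$, so it extends subharmonically across $0$. It is at most $c$ for $|\lambda|=1$, hence for $|\lambda|\le1$.
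\end{proof}

The second is B\l ocki's translation argument [Si97, Proposition 3.5], which is also the last step in [SZ16].

\begin{lem}\label{transl}
If $V_M\le A\,d$ on $\{d\le r\}$ for some $A,r>0$, then $V_M$ is finite and $A$-Lipschitz on $\C^n$.
\end{lem}

\begin{proof}
Let $|h|\le r$, and let $u\in\LL$ be non-positive on $M$. Then $u(\cdot+h)-A|h|$ is also in $\LL$ and non-positive on $M$. Hence $V_M(z+h)\le V_M(z)+A|h|$ for all $z$. Subdividing segments removes the restriction $|h|\le r$. Finally $V_M\ge0$, with equality on $M$, so $V_M$ is finite.
\end{proof}

\section{Complex lines transversal to a generic manifold}

Let $M$ be as in the main theorem. The hypotheses enter only through two constants $\Lambda\ge1$ and $\kappa>0$, independent of $p\in M$, with the following properties. Every unit vector $\nu\in\C^n$ can be written as
\begin{equation}\label{gen}
\nu=a+ib,\qquad a,b\in T_pM,\qquad |a|^2+|b|^2\le\Lambda^2,
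\end{equation}
and
\begin{equation}\label{tan}
d(p+v)\le\kappa|v|^2\qquad\text{for all } v\in T_pM.
\end{equation}

By compactness it is enough to find these constants locally on $M$. For \eqref{gen}, genericity provides continuous tangent fields $e_1,\dots,e_n$ near any given point which form a complex basis of $\C^n$. Write $\nu=\sum(x_j+iy_j)e_j(p)$ and take $a=\sum x_je_j(p)$, $b=\sum y_je_j(p)$. For $|v|$ smaller than a locally uniform $\varepsilon_0>0$, \eqref{tan} is Taylor's formula for a $C^2$ parametrization of $M$. For $|v|\ge\varepsilon_0$ we have $d(p+v)\le|v|\le|v|^2/\varepsilon_0$.

\begin{lem}\label{line}
Put $K:=\kappa\Lambda^2$. For every $z\in\C^n\setminus M$ there is $w\in\C^n$ such that
$$
d(z+\zeta w)\le d(z)+\operatorname{Re}\zeta+K|\zeta|^2\qquad\text{for } \zeta\in\C,\ |\zeta|\le d(z).
$$
\end{lem}

\begin{proof}
Let $p$ be any point of $M$ nearest to $z$, so that $z=p+d(z)\nu$ with $|\nu|=1$. Write $\nu=a+ib$ as in \eqref{gen} and take $w:=ib$. For $\zeta=s+it$ we have $\zeta w=s(\nu-a)-tb$, that is,
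\begin{equation}\label{id}
z+\zeta w=(p-sa-tb)+(d(z)+s)\,\nu .
\end{equation}
The vector $sa+tb$ lies in $T_pM$ and has length at most $\Lambda|\zeta|$. By \eqref{tan}, the point $p-sa-tb$ is therefore within $K|\zeta|^2$ of $M$. The last term of \eqref{id} has length $d(z)+s$.
\end{proof}

\section{Proof of the main theorem}

Put $r:=1/(4K)$ and $T:=\{d\le r\}$. Let $u\in\LL$ with $u\le0$ on $M$. We claim that
\begin{equation}\label{claim}
\varphi:=u+3\,(1-d/r)^2\le 3\qquad\text{on } T.
\end{equation}
The upper semicontinuous function $\varphi$ attains its maximum $m$ over the compact set $T$ at some point $z$. Suppose that $m>3$, and put $\delta:=d(z)$. Since $\varphi\le3$ on $M$, we have $\delta>0$.

\vskip 0.2cm
\noindent{\it Case 1: $\delta<r$.} Take $w$ from Lemma \ref{line} and put $z_\theta:=z+\varepsilon e^{i\theta}w$. For small $\varepsilon>0$ and all $\theta$,
$$
r-d(z_\theta)\ \ge\ r-\delta-K\varepsilon^2-\varepsilon\cos\theta\ >\ 0 .
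$$
In particular $z_\theta\in T$. Squaring, averaging and using $2Kr=1/2$, we get
\begin{align*}
\frac1{2\pi}\int_0^{2\pi}\big(r-d(z_\theta)\big)^2\,d\theta
&\ \ge\ (r-\delta-K\varepsilon^2)^2+\frac{\varepsilon^2}2\\
&\ \ge\ (r-\delta)^2+2K\delta\varepsilon^2\ >\ (r-\delta)^2 .
\end{align*}
The average of $u(z_\theta)$ is at least $u(z)$. So the average of $\varphi(z_\theta)$ exceeds $\varphi(z)=m$, which is impossible.

\vskip 0.2cm
\noindent{\it Case 2: $\delta=r$.} Choose $p\in M$ with $|z-p|=r$. On $\ove B(p,r/2)$ we have $d\le r/2$ and $\varphi\le m$, hence $u\le m-3/4$. Lemma \ref{ball} now gives
$$
m=u(z)\le m-\tfrac34+\log 2<m,
$$
which is impossible too.

\vskip 0.2cm
This proves \eqref{claim}. Thus $u\le 3-3(1-d/r)^2\le 6d/r$ on $T$. Taking the supremum over $u$ and applying Lemma \ref{transl}, we conclude that
$$
|V_M(z)-V_M(z')|\le 24\,\kappa\Lambda^2\,|z-z'|\qquad\text{for all } z,z'\in\C^n. \qquad\qed
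$$

\section{Local regularity of $C^{1,\alpha}$ manifolds}

We localize the barrier by adding a quadratic term. To lower the smoothness, we average over circles of radius comparable to the distance to $M$. As usual, $V_M^*$ denotes the upper semicontinuous regularization of $V_M$.

\begin{thm}
Let $M\subset\C^n$ be a generic submanifold of class $C^{1,\alpha}$, $0<\alpha\le1$, not necessarily compact. For every non-empty compact set $E\subset M$ there is $A>0$ such that $V_M^*\le A\dist(\cdot,E)$ on $\C^n$. If $M$ is compact, then $V_M$ is Lipschitz continuous on $\C^n$.
\end{thm}

\begin{proof}
Let $N$ be a compact neighborhood of $E$ in $M$. As in Section 3, there are $\Lambda\ge1$ and $\kappa>0$ such that, for all $p\in N$, \eqref{gen} holds and $d(p+v)\le\kappa|v|^{1+\alpha}$ for $v\in T_pM$. By strict convexity,
$$
c:=\frac1{2\pi}\int_0^{2\pi}(1+\Lambda^{-1}\cos\theta)^{1+\alpha}\,d\theta-1>0 .
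$$
Put $\chi(t):=t-c^{-1}(\kappa+2)\,t^{1+\alpha}$. Fix $r\in(0,1]$ so small that $0\le\chi'\le1$ on $[0,2r]$ and $\ove M\cap\ove B(q,2r)\subset N$ for all $q\in E$. For $q\in E$ define, on $\ove B(q,2r)$,
$$
\psi(z):=\chi(d(z))+|z-q|^2 .
$$
Since $d(z)\le|z-q|\le 2r$, we have $|z-q|^2\le\psi(z)\le3|z-q|$.

Let $z\in\ove B(q,r)\setminus M$ and $\delta:=d(z)$. The points of $\ove M$ nearest to $z$ lie in $N$, and $0<\delta\le r$. Choose $w$ as in the proof of Lemma \ref{line} and put $z_\theta:=z+\Lambda^{-1}\delta e^{i\theta}w$. Then $|z_\theta-z|\le\delta$, so $z_\theta\in\ove B(q,2r)$. By \eqref{id},
$$
d(z_\theta)\le t_\theta+\kappa\delta^{1+\alpha},\qquad t_\theta:=\delta(1+\Lambda^{-1}\cos\theta)\in[0,2r].
$$
Hence $\chi(d(z_\theta))\le\chi(t_\theta)+\kappa\delta^{1+\alpha}$. The average of $\chi(t_\theta)$ equals $\chi(\delta)-(\kappa+2)\delta^{1+\alpha}$. The average of $|z_\theta-q|^2$ is at most $|z-q|^2+\delta^2$, and $\delta^2\le\delta^{1+\alpha}$. Therefore
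\begin{equation}\label{super}
\frac1{2\pi}\int_0^{2\pi}\psi(z_\theta)\,d\theta\le\psi(z)-\delta^{1+\alpha}<\psi(z).
\end{equation}

Now let $u\in\LL$ with $u\le0$ on $M$, and let $m$ be any positive upper bound for $u$ on $\ove B(q,2r)$. The function $u-m\psi/r^2$ is non-positive on $M$ and where $|z-q|\ge r$. By \eqref{super} and the sub-mean value inequality, it cannot attain a positive maximum over $\ove B(q,2r)$ at any other point. Thus
\begin{equation}\label{two}
u(z)\le 3m\,|z-q|/r^2\qquad\text{on } \ove B(q,2r).
\end{equation}
In particular $u\le m/2$ on $\ove B(q,r^2/6)$. If $\max_{\ove B(q,2r)}u>0$, we take $m$ equal to this maximum, and Lemma \ref{ball} gives $m\le m/2+\log(12/r)$. So in all cases \eqref{two} holds with $m=m_0:=2\log(12/r)$, and $u\le m_0$ on $\ove B(q,2r)$.

Put $A:=3m_0/r^2$. We have shown that $u(z)\le A|z-q|$ on $\ove B(q,2r)$. Outside this ball, Lemma \ref{ball} gives $u(z)\le m_0+\log(|z-q|/(2r))\le A|z-q|$. Since $A$ depends neither on $u$ nor on $q$, we obtain $V_M\le A\dist(\cdot,E)$. The right side is continuous, so it also bounds $V_M^*$. For compact $M$, take $E=M$ and apply Lemma \ref{transl}.
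\end{proof}

\section{Open problems}

At a boundary point of a manifold with boundary, \eqref{tan} fails for outward tangent vectors. The Lipschitz estimate can fail as well, as $[-1,1]\subset\C$ shows. It is conjectured in [SZ16] that the Green function of a smoothly bounded compact domain in a generic manifold is H\"older continuous of order $1/2$. For class $C^5$ this is obtained by analytic discs in [MV22, Section 3.2]. We do not know whether an explicit barrier gives the exponent $1/2$ for class $C^2$.

\begin{center}\textbf{References}\end{center}

\noindent[BP26] L. Bia\l as-Cie\.z, R. Pierzcha\l a: {\it H\"older continuity of Green functions for Markov sets}. arXiv:2611.33131.

\noindent[C92] B. Coupet: {\it Construction de disques analytiques et r\'egularit\'e de fonctions holomorphes au bord}. Math. Z. 209 (1992), 179--204.

\noindent[EW10] A. Edigarian, J. Wiegerinck: {\it Shcherbina's theorem for finely holomorphic functions}. Math. Z. 266 (2010), 393--398.

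\noindent[EGZ11] P. Eyssidieux, V. Guedj, A. Zeriahi: {\it Viscosity solutions to degenerate complex Monge--Amp\`ere equations}. Comm. Pure Appl. Math. 64 (2011), 1059--1094.

\noindent[HW72] F. R. Harvey, R. O. Wells: {\it Holomorphic approximation and hyperfunction theory on a $C^1$ totally real submanifold of a complex manifold}. Math. Ann. 197 (1972), 287--318.

\noindent[HM78] L. R. Hunt, J. J. Murray: {\it $q$-plurisubharmonic functions and a generalized Dirichlet problem}. Michigan Math. J. 25 (1978), 299--316.

\noindent[MV22] G. Marinescu, D.-V. Vu: {\it Bergman kernel functions associated to measures supported on totally real submanifolds}. arXiv:2210.11031.

\noindent[Pi74] S. Pinchuk: {\it A boundary uniqueness theorem for holomorphic functions of several complex variables}. Mat. Zametki 15 (1974), 205--212.

\noindent[Sa76] A. Sadullaev: {\it A boundary uniqueness theorem in $\C^n$}. Mat. Sb. 101(143) (1976), 568--583.

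\noindent[SZ13] A. Sadullaev, A. Zeriahi: {\it Subsets of full measure in a generic submanifold in $\C^n$ are non-plurithin}. Math. Z. 274 (2013), 1155--1163.

\noindent[SZ16] A. Sadullaev, A. Zeriahi: {\it H\"older regularity of generic manifolds}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 369--382; arXiv:1602.01964.

\noindent[Si81] J. Siciak: {\it Extremal plurisubharmonic functions in $\C^n$}. Ann. Polon. Math. 39 (1981), 175--211.

\noindent[Si97] J. Siciak: {\it Wiener's type sufficient conditions in $\C^N$}. Univ. Iagel. Acta Math. 35 (1997), 47--74.

\noindent[Su20] A. Sukhov: {\it Holomorphic mappings between domains with low boundary regularity}. arXiv:2003.12532.

\noindent[Vu18] D.-V. Vu: {\it Equidistribution rate for Fekete points on some real manifolds}. Amer. J. Math. 140 (2018), 1311--1355; arXiv:1512.08262.

\end{document}
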